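\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{indepthm}{Independence Theorem}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\NF}{\textup{\textsf{NF}}}
\newcommand{\NFC}{\textup{\textsf{NFC}}}
\newcommand{\SCU}{\textup{\textsf{SCU}}}
\newcommand{\ZF}{\textup{\textsf{ZF}}}
\newcommand{\Th}{\mathsf{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ps}{\mathcal{P}_{\mathrm{s}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{Wands over \NF\\[1ex]
\large A Fraenkel--Mostowski method for Quine's set theory,\\ with an application to unions of strongly Cantorian sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

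\begin{document}
\maketitle

\begin{abstract}
Button has shown that enriching a \ZF-like universe with objects produced by ``wands'' yields a theory synonymous with the original. I prove an analogous result for Quine's \NF. From a group of wands, together with an automorphism of that group, I define a new membership relation which again satisfies \NF. Under a rigidity condition, the old and new theories are synonymous.

This settles the status of Forster, Lewicki and Vidrine's axiom \SCU, which says that the union of a strongly Cantorian set of strongly Cantorian sets is strongly Cantorian: \SCU{} is independent of \NF. Indeed, \NF{} with the Axiom of Counting is synonymous with an extension of itself in which some countable union of pairs is not even Cantorian.
\end{abstract}

\begin{center}***\end{center}

\noindent Start with a universe which satisfies \NF, and picture a richer one, governed by the following rules.

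\begin{quote}
\textbf{The Twisted Template.} There is a group of wands, and the group has an automorphism, $\alpha$. Tapping with a wand permutes the objects.
\begin{itemize}
\item The old objects survive as the \emph{bland} objects, which no tap moves.
\item Every object is left in place by all sufficiently gentle wands.
\item Any collection which the old universe recognizes forms a set, provided that all sufficiently gentle wands preserve it.
\item Tapping a set with $g$ has the effect of tapping each of its members with $\alpha(g)$.
\end{itemize}
\end{quote}

\noindent When $\alpha$ is the identity, this is the picture behind a Fraenkel--Mostowski model. The interest lies in the other cases. A stratified formula keeps each variable at one type, and this prevents it from exposing the twist. But the singleton operation crosses types, and it feels the twist at once. So we can hope to keep the axioms of \NF{} while controlling which sets are the same size as their sets of singletons.

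My Main Theorem says that this works, and that a suitable twist even makes the new theory synonymous with the old one. (I state it precisely in \S\ref{s:systems}.)

\section{Motivations}\label{s:motivations}

I begin with the problem which the Template will solve (\S\ref{s:problem}). I then draw a comparison with Button's wands (\S\ref{s:button}) and explain where the method comes from (\S\ref{s:earlier}).

\subsection{Unions of strongly Cantorian sets}\label{s:problem}

Write $\iota(x)=\{x\}$. In \NF, a set $X$ is \emph{Cantorian} iff it is equinumerous with $\iota``X$, and \emph{strongly Cantorian} iff the restriction $\iota{\restriction}X$ is itself a set. The strongly Cantorian sets are those over which we can ignore stratification. This makes them the natural candidates for the ``small'' sets of \NF, and they are closed under subsets, products and power sets. The question is whether they are closed under unions:
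\begin{description}
\item[\SCU.] If $X$ is strongly Cantorian, and so is every member of $X$, then $\bigcup X$ is strongly Cantorian.
\end{description}
Forster, Lewicki and Vidrine \cite{FLV} introduced this axiom in their study of \NF's category of sets. They treat a map as small when its fibres are strongly Cantorian, and \SCU{} is what one needs in order to compose small maps. Gorbow \cite{Gorbow} also uses it as an additional axiom. As far as I know, it has remained open whether \NF{} proves \SCU.

One might expect an easy proof. For each $x\in X$ there is exactly one witness, $\iota{\restriction}x$, so apparently we need only take the union of the witnesses. The trouble is that the condition ``$f=\iota{\restriction}x$'' is unstratified, so nothing obviously collects the witnesses into a set. I will show that this obstacle is real. Let \NFC{} be \NF{} plus Rosser's Axiom of Counting, which says, in one formulation, that $\N$ is strongly Cantorian.

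\begin{indepthm}
\SCU{} is independent of \NF. Moreover, \NFC{} is synonymous with an extension of \NFC, with one new constant, which proves that some countable set of pairs has a non-Cantorian union.
\end{indepthm}

The second sentence is proved by explicit translations. For the first, I also use Holmes and Wilshaw's result \cite{HW} that \NF{} has an $\omega$-model, i.e.\ a model whose natural numbers are all standard. Any such model satisfies \NFC.

\subsection{Button's wands}\label{s:button}

Generalizing a construction of Church's \cite{Church}, Button \cite{Button} considers hierarchies which contain both ordinary, bland sets and the results of tapping objects with wands. Any suitable equivalence relation may govern when two taps have the same result, and the new objects can be given members by explicit definition. He proves that every loosely constructive theory of this kind is synonymous with a \ZF-like theory. In one direction, he simulates the new objects by codes. In the other, he finds the original universe among the bland objects, and defines a map sending each object to its code there.

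Button regards his theorem as bad news for any attempt to \emph{build} \NF{} from wands. I will instead use \NF{} as the \emph{base} on which wands act, borrow his vocabulary, and prove a synonymy result modelled on his. Two of his tools are then missing. There are no stages along which to construct the new objects, so I find them all at once, by a Schr\"oder--Bernstein argument. And there is no $\in$-recursion with which to send an object to its code. Here the twist comes to the rescue (\S\ref{s:synonymy}).

\subsection{Earlier constructions}\label{s:earlier}

The standard tool for independence proofs over \NF{} is the Rieger--Bernays permutation method, which replaces $x\in y$ with $x\in\pi(y)$ for a permutation $\pi$ (see \cite{Scott,Forster}; for its connection with synonymy, see \cite{FH}). It preserves all stratified sentences. I will replace $\pi$ with a bijection from the universe onto the \emph{symmetric} sets, in the sense of Fraenkel and Mostowski \cite[ch.~4]{Jech}. This can change stratified sentences, as can Holmes's adaptation of forcing \cite{HolmesForcing}.

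The closest precursor is due to Bowler and Forster \cite{BF}, who show that every model of \NF{} has a permutation model with a non-trivial internal automorphism. They use universal involutions and a Schr\"oder--Bernstein theorem for embeddings of permutations. I have borrowed that strategy in \S\ref{s:universe}, and extended it to groups with a filter of subgroups and a twist. Symmetry is also central to Holmes and Wilshaw's consistency proof, though I need nothing from their construction beyond the result quoted above.

\section{Notation}\label{s:notation}

Brackets at the head of a result indicate the theory in which it is proved. Results without brackets belong to the metatheory, which can be \textsf{ZFC}. A number or finite set is \emph{concrete} iff it is supplied by the metatheory.

I write $V$ for the universal set, $f``X$ for the image of $X$ under $f$, and $T|X|$ for $|\iota``X|$. Ordered pairs are Quine's, so $\tup{x,y}$ has the same type as $x$ and $y$. Functions, groups and actions are always \emph{sets}, with two exceptions: $\iota$, and its analogue $s$ in \S\ref{s:interpreting}. As usual, different occurrences of a parameter in an instance of Comprehension may receive different types.

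I use these standard facts without comment (see \cite{Forster,HolmesBook}). Concrete finite sets are strongly Cantorian. Subsets, binary products, power sets and bijective images of strongly Cantorian sets are strongly Cantorian. Counting is equivalent to the claim that $Tn=n$ for all $n\in\N$. One further standard fact is used so often that I include its proof.

\begin{lem}[\NF, scheme]\label{lem:float}
In an instance of Comprehension, a bound variable which is restricted to a strongly Cantorian set may receive different types at different occurrences.
\end{lem}
\begin{proof}
Let $x$ be restricted to $X$, and let $f=\iota{\restriction}X$. We can replace any occurrence of $x$ with ``the $y$ such that $f(x)=\{y\}$'', which is one type lower, or with ``the $y$ such that $f(y)=\{x\}$'', which is one type higher. Iterate as required.
\end{proof}

\noindent I say that such variables \emph{float}.

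\section{General definition of a wand system}\label{s:systems}

To make the Template precise, we need a group, a notion of gentleness, and a twist.

\begin{define}[\NF]\label{def:system}
A \emph{wand system} is a triple $\tup{G,\F,\alpha}$ such that:
\begin{enumerate}
\item $G$ is a strongly Cantorian group;
\item $\alpha$ is an automorphism of $G$;
\item $\F$ is a non-empty set of subgroups of $G$, closed under passing to larger subgroups, binary intersections, conjugates, and images under $\alpha$ and $\alpha^{-1}$.
\end{enumerate}
A subgroup $H\in\F$ is \emph{sharp} iff $g^{-1}\alpha(g)\in H$ implies $g\in H$, for all $g\in G$. The system is \emph{rigid} iff every member of $\F$ includes a sharp member of $\F$.
\end{define}

\noindent Since $G$ and its power set are strongly Cantorian, variables for elements, subgroups and cosets of $G$ all float.

\begin{define}[\NF]
Let $G$ act on $X$. An element of $X$ is \emph{supported} iff its stabilizer is in $\F$, and $X$ is a \emph{space} iff all its elements are supported. An \emph{embedding} is an injection which commutes with the action. For $Y\subseteq X$, let $g\cdot Y=\{g\cdot y:y\in Y\}$; call $Y$ \emph{invariant} iff $g\cdot Y=Y$ for every $g$. Let $\Ps(X)$ be the set of supported subsets of $X$. Let $X^\alpha$ be $X$ with the action $\tup{g,x}\mapsto\alpha(g)\cdot x$.
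\end{define}

\noindent The action on subsets is a set because $g$ floats. The closure conditions on $\F$ ensure that $\Ps(X)$ is a space, and that $X^\alpha$ is a space whenever $X$ is.

The following example will refute \SCU.

\begin{example}[\NFC]\label{ex:klein}
Let $K=\{0,a,b,c\}$ be the Klein four-group, and let $G$ be the group of all functions $\N\to K$. This is strongly Cantorian by Counting. Let $\alpha$ apply the automorphism $a\mapsto b\mapsto c\mapsto a$ in each coordinate. Put
\[G_n=\{g\in G: g(i)=0\text{ for all }i<n\},\]
and let $\F$ comprise the subgroups which include some $G_n$. This is a wand system. Since $0$ is the only fixed point of the automorphism of $K$, each $G_n$ is sharp. So the system is rigid.
\end{example}

Two theories are \emph{synonymous} iff each interprets the other, without changing the domain or identity, in such a way that both composite translations are provably equivalent to the identity translation (see \cite{FV}). I can now state my target.

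\begin{mainthm}
From any wand system, \NF{} defines an action of $G$ on $V$, and a relation $E$ on $V$, and proves that:
\begin{enumerate}
\item $V$ is a space, and every space embeds in it;
\item the $E$-extensions are exactly the supported sets;
\item $x\E y$ iff $\alpha(g)\cdot x\E g\cdot y$;
\item each axiom of \NF{} holds with $E$ in place of $\in$.
\end{enumerate}
Suppose also that a theory $\Th\supseteq\NF$, in the signature $\{\in\}$, defines a wand system without parameters and proves it to be rigid. Then $\Th$ is synonymous with a theory, in the signature $\{\in,p\}$ with $p$ a constant, which contains every $\in$-sentence whose $E$-translation $\Th$ proves.
\end{mainthm}

\noindent The proof occupies three sections, throughout which a wand system is fixed. In \S\ref{s:universe}, I construct the action. In \S\ref{s:interpreting}, I define $E$ and verify the axioms. In \S\ref{s:synonymy}, I recover $\in$ from $E$.

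\section{Finding the new objects}\label{s:universe}

We want a space which is isomorphic, after twisting, to the space of its own supported subsets. It will be enough to find embeddings in both directions.

\begin{lem}[\NF]\label{lem:SB}
If each of two spaces embeds in the other, then they are isomorphic.
\end{lem}
\begin{proof}
Let $i:X\to Y$ and $j:Y\to X$ be embeddings. Let $Z$ be the intersection of all subsets of $X$ which include $X\setminus j``Y$ and are closed under $j\circ i$. For each $g$, the set $g\cdot Z$ is such a subset, so $Z\subseteq g\cdot Z$. Applying this to $g^{-1}$ too, we see that $Z$ is invariant. So the usual Schr\"oder--Bernstein bijection, which is $i$ on $Z$ and $j^{-1}$ elsewhere, commutes with the action.
\end{proof}

\noindent Note that the isomorphism is defined from $i$ and $j$, with no choices made.

\begin{define}[\NF]
Let $G$ act on $G\times V$ by $g\cdot\tup{k,z}=\tup{gk,z}$. Let $U=\Ps(G\times V)$.
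\end{define}

\noindent We can think of $u\in U$ as a list, whose $k^\text{th}$ entry is $\{z:\tup{k,z}\in u\}$. The advantage of this coding is that a list has the same type as its entries. So we can send an object to the list of its translates without raising types.

\begin{lem}[\NF]\label{lem:universal}
Every space $X$ embeds in $U$.
\end{lem}
\begin{proof}
For $x\in X$, let
\[e_X(x)=\{\tup{k,z}: k\in G\text{ and }z\in k^{-1}\cdot x\}.\]
Here $k$ floats, and $z$ is one type below both $x$ and $e_X(x)$; so $e_X$ is a set. We have
\[g\cdot e_X(x)=\{\tup{gk,z}:z\in k^{-1}\cdot x\}=\{\tup{k,z}:z\in k^{-1}g\cdot x\}=e_X(g\cdot x).\]
In particular $e_X(x)$ is supported, because $x$ is. Finally, $e_X$ is injective, since $x=\{z:\tup{1,z}\in e_X(x)\}$ by Extensionality.
\end{proof}

\begin{lem}[\NF]\label{lem:into}
$U$ embeds in $\Ps(U)^\alpha$.
\end{lem}
\begin{proof}
I first embed $U$ in $\Ps(U)$. Let $A=\{Hk:H\in\F,\ k\in G\}$. Left multiplication acts on $A$, since $gHk=(gHg^{-1})gk$; and $H$ stabilizes $Hk$. So $A\times V$ is a space, where $G$ acts trivially on the second coordinate. Let $e$ embed it in $U$, as in Lemma \ref{lem:universal}. For $u\in U$, put
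\[r(u)=\{e(\tup{C,z}): C\in A\text{ and }\tup{k,z}\in u\text{ for all }k\in C\}.\]
Since $C$ and $k$ float, $r$ is a set. Also $r(g\cdot u)=g\cdot r(u)$, so $r(u)\in\Ps(U)$.

To see that $r$ is injective, let $H$ be the stabilizer of $u$. If $\tup{k,z}\in u$, then $Hk\times\{z\}\subseteq u$. Hence
\[u=\{\tup{k,z}: \text{for some }C\in A,\ k\in C\text{ and }e(\tup{C,z})\in r(u)\}.\]

Next, let $m(u)=\{\tup{\alpha(k),z}:\tup{k,z}\in u\}$. Then $m$ is injective, and $m(g\cdot u)=\alpha(g)\cdot m(u)$. Since $\F$ is closed under images by $\alpha$, it follows that $m(u)\in U$. So $r\circ m$ is the required embedding.
\end{proof}

\begin{prop}[\NF]\label{prop:universe}
There are an action of $G$ on $V$, and functions $h$ and $\beta$, all defined from the wand system, such that:
\begin{enumerate}
\item $V$ is a space, and every space embeds in it, by a map defined from that space;
\item $h$ is a bijection $V\to\Ps(V)$, and $h(g\cdot x)=\alpha(g)\cdot h(x)$;
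\item $\beta$ is a bijection from $V$ onto the set of fixed points of the action.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemmas \ref{lem:SB}, \ref{lem:universal} and \ref{lem:into}, $U$ is isomorphic to $\Ps(U)^\alpha$. The map $x\mapsto G\times x$ is a set, and is a bijection from $V$ onto the fixed points of $U$. So all three claims hold with $U$ as the space acted upon.

Since $V$ injects into $U$, and $U\subseteq V$, the Schr\"oder--Bernstein construction gives a bijection $f:V\to U$. Use $f$ to transfer the action to $V$. Then $Y\mapsto f``Y$ is an isomorphism $\Ps(V)\to\Ps(U)$, and the three claims transfer too.
\end{proof}

\noindent From now on, $V$ carries this action. I call its fixed points \emph{bland}.

\section{Interpreting \NF}\label{s:interpreting}

The new membership relation is read off from $h$.

\begin{define}[\NF]
Say that $x\E y$ iff $x\in h(y)$. Let $\phi^E$ be the result of replacing $\in$ with $E$ in $\phi$. For a supported set $Y$, let $\widehat{Y}=h^{-1}(Y)$. Let $s(y)=\widehat{\{y\}}$.
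\end{define}

\noindent So $\widehat Y$ is the object whose $E$-members are the members of $Y$, and $s$ is the singleton operation in the sense of $E$. Clauses (1)--(3) of the Main Theorem are immediate from Proposition \ref{prop:universe}. That Proposition also shows that $\widehat Y$ is bland whenever $Y$ is invariant, and that
\begin{equation}\label{eq:s}
g\cdot s(y)=s(\alpha(g)\cdot y).
\end{equation}

In general, tapping with a wand is not an automorphism of $E$. But it behaves like one, if we adjust the wand as we move between types.

\begin{lem}[\NF, scheme]\label{lem:invariance}
Let $\phi(x_1,\ldots,x_n)$ be stratified, with $x_i$ of type $t_i$. Then $\phi^E$ is stratified in the same way, with $h$ as a parameter; and for every $g\in G$,
\[\phi^E(x_1,\ldots,x_n)\leftrightarrow\phi^E\big(\alpha^{-t_1}(g)\cdot x_1,\ldots,\alpha^{-t_n}(g)\cdot x_n\big).\]
\end{lem}
\begin{proof}
The first claim holds because $h(y)$ has the same type as $y$. The second is an induction on $\phi$. For membership, Proposition \ref{prop:universe}(2) gives
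\[x\in h(y)\quad\text{iff}\quad \alpha^{-t}(g)\cdot x\in\alpha^{-t}(g)\cdot h(y)=h\big(\alpha^{-t-1}(g)\cdot y\big).\]
The cases of identity and the quantifiers hold because each element of $G$ permutes $V$. The connectives are trivial.
\end{proof}

\begin{prop}[\NF, scheme]\label{prop:NF}
$\phi^E$ holds, for each axiom $\phi$ of \NF.
\end{prop}
\begin{proof}
Extensionality holds because $h$ is injective. For Comprehension, let $\psi(x,a_1,\ldots,a_n)$ be stratified. Shifting types, and allowing negative ones, give $x$ type $0$ and $a_i$ type $t_i$. The set $Y=\{x:\psi^E(x,a_1,\ldots,a_n)\}$ exists by Lemma \ref{lem:invariance}. Let $H_i$ be the stabilizer of $a_i$, and let $H=\bigcap_i\alpha^{t_i}``H_i$, so that $H\in\F$. If $g\in H$, then $\alpha^{-t_i}(g)$ fixes $a_i$ for each $i$; so $g\cdot Y=Y$ by Lemma \ref{lem:invariance}. Thus $Y$ is supported, and $\widehat Y$ is the required witness.
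\end{proof}

\noindent This is clause (4) of the Main Theorem. To use the interpretation, we need to know which relations it recognizes. Let $G$ act coordinatewise on pairs and triples when they are regarded as elements of $V\times V$ and $V\times V\times V$. Say that an object $r$ \emph{represents} the relation which holds between $x$ and $y$ iff $(\tup{x,y}\in r)^E$; similarly for triples.

\begin{lem}[\NF]\label{lem:relations}
Each object represents a supported subset of $V\times V$, and each supported subset of $V\times V$ is represented. The same holds for triples.
\end{lem}
\begin{proof}
Let $\pi(x,y)$ be the ordered pair of $x$ and $y$ in the sense of $E$. By Proposition \ref{prop:NF}, this is always defined, and $\pi$ is injective. Its definition is stratified, with arguments and value of the same type. So $\pi$ is a set, and $\pi(g\cdot x,g\cdot y)=g\cdot\pi(x,y)$, by Lemma \ref{lem:invariance}. Now $r$ represents the preimage of $h(r)$ under $\pi$, which is supported. Conversely, if $R$ is supported, then so is $\pi``R$, and $\widehat{\pi``R}$ represents $R$. For triples, iterate $\pi$.
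\end{proof}

\noindent For an invariant set $Y$, let $\ker Y=\{g\in G: g\cdot y=y\text{ for all }y\in Y\}$. Kernels give us a simple way to compare sizes.

\begin{lem}[\NF]\label{lem:sizes}
Let $Y$ and $Z$ be invariant sets.
\begin{enumerate}
\item $(|\widehat Y|\leq|\widehat Z|)^E$ iff some injection $Y\to Z$ is supported. In that case, $H\cap\ker Z\subseteq\ker Y$ for some $H\in\F$.
\item The set of singletons of members of $\widehat Y$, in the sense of $E$, is $\widehat{s``Y}$. Moreover, $s``Y$ is invariant, and $\ker(s``Y)=\{g:\alpha(g)\in\ker Y\}$.
\item If $Y$ is strongly Cantorian and all its members are bland, then $\widehat Y$ is strongly Cantorian in the sense of $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The equivalence holds by Lemma \ref{lem:relations}. Let $H\in\F$ stabilize an injection $f:Y\to Z$. If $g\in H\cap\ker Z$ and $y\in Y$, then $f(g\cdot y)=g\cdot f(y)=f(y)$; so $g\cdot y=y$.

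(2) Note that $s``Y=h^{-1}``(\iota``Y)$ is a set. The rest follows from \eqref{eq:s} and the injectivity of $s$.

(3) In this case $s{\restriction}Y=h^{-1}\circ(\iota{\restriction}Y)$ is a set. By \eqref{eq:s}, its values are bland, as are its arguments. So it is invariant, and Lemma \ref{lem:relations} applies.
\end{proof}

\section{Recovering the base, and synonymy}\label{s:synonymy}

In this section, I assume that the wand system is rigid. My aim is to define $\in$ from $E$.

The bland objects form a copy of the old universe, via $\beta$. So the real task is to define $\beta$, which sends each object to its bland code. We cannot expect $\beta$ to be represented, since it need not be supported. Instead, I will represent a tapping relation, which decodes bland objects \emph{relative to a wand}. An unstratified formula will then pick out the wands which decode correctly.

Let $W$ be the set of left cosets $gH$, for $g\in G$ and sharp $H\in\F$. Under left multiplication this is a space, since the stabilizer of $gH$ is $gHg^{-1}$. Let $t$ be the embedding of $W$ in $V$ given by Proposition \ref{prop:universe}. Think of $t(gH)$ as an object which stands in for the wand $g$, when that wand is applied to things fixed by $H$.

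\begin{define}[\NF]
With $g$ ranging over $G$, and $H$ over sharp members of $\F$, let:
\begin{align*}
\mathit{Tap}&=\{\tup{t(gH),\ \beta(u),\ g\cdot u}: \text{every element of }H\text{ fixes }u\}\\
\mathit{Test}&=\{\tup{t(gH),\ g\cdot s(t(H))}\}\\
\mathit{Ext}&=\{\tup{\beta(y),\ \widehat{\beta``y}}:y\in V\}
\end{align*}
\end{define}

\noindent All three are sets. For $\mathit{Tap}$, this is because $g$ and $H$ float. For $\mathit{Test}$, we also use the fact that $t``W$ is strongly Cantorian, so that the restriction of $s$ to it is a set. For $\mathit{Ext}$, note that $\beta``y$ has the same type as $y$; and it is invariant, because its members are bland.

All three are also invariant. For $\mathit{Tap}$ and $\mathit{Test}$, acting by $k$ merely replaces $g$ with $kg$. For $\mathit{Ext}$, both coordinates are bland. So all three are represented, as in the proof of Lemma \ref{lem:relations}. Let $p$ be the ordered triple, in the sense of $E$, of the objects which represent them there.

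\begin{lem}[\NF]\label{lem:test}
$\mathit{Test}(w,s(w))$ iff $w=t(H)$ for some sharp $H\in\F$.
\end{lem}
\begin{proof}
From right to left, take $g=1$. Conversely, suppose that $w=t(gH)$ and $s(w)=g\cdot s(t(H))$, with $H$ sharp. By \eqref{eq:s},
\[s(t(gH))=s(\alpha(g)\cdot t(H))=s(t(\alpha(g)H)).\]
Since $s$ and $t$ are injective, $gH=\alpha(g)H$, i.e.\ $g^{-1}\alpha(g)\in H$. By sharpness, $g\in H$. So $w=t(H)$.
\end{proof}

\begin{lem}[\NF]\label{lem:code}
$z=\beta(u)$ iff there is $w$ such that $\mathit{Test}(w,s(w))$ and $\mathit{Tap}(w,z,u)$.
\end{lem}
\begin{proof}
\emph{Left to right.} By rigidity, the stabilizer of $u$ includes a sharp $H\in\F$. Take $w=t(H)$.

\emph{Right to left.} By Lemma \ref{lem:test}, $w=t(H)$ for some sharp $H$. Unpacking $\mathit{Tap}$, there are $g$, a sharp $H'$, and an object $v$ fixed by $H'$, such that $gH'=H$ and $z=\beta(v)$ and $u=g\cdot v$. The coset $gH'$ contains $1$, so $g\in H'$. Hence $u=v$.
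\end{proof}

\begin{prop}[\NF]\label{prop:recover}
There is a formula in the signature $\{E,p\}$ which defines $\in$.
\end{prop}
\begin{proof}
The operation $s$ is defined using only $E$, and our three relations are defined using $E$ and $p$. So $\beta$ is definable from $E$ and $p$, by Lemma \ref{lem:code}. Finally, $x\in y$ iff $\beta(x)\in\beta``y$, iff there is $z$ such that $\mathit{Ext}(\beta(y),z)$ and $\beta(x)\E z$.
\end{proof}

\begin{proof}[\textbf{Proof of Main Theorem}]
Only the claim about synonymy remains. Since $\Th$ defines the wand system without parameters, it defines $E$ and $p$ without parameters. So let $I$ be the translation from $\{\in,p\}$ to $\{\in\}$ given by those definitions. Let $J$ be the translation in the other direction given by Proposition \ref{prop:recover}. Neither changes the domain or identity. By that Proposition,
\begin{equation}\label{eq:round}
\Th\vdash(\phi^J)^I\leftrightarrow\phi\qquad\text{for every $\in$-formula }\phi.
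\end{equation}
Let $\Th^*$ be the set of $\{\in,p\}$-sentences $\theta$ such that $\Th\vdash\theta^I$. Trivially, $I$ interprets $\Th^*$ in $\Th$. By \eqref{eq:round}, $J$ interprets $\Th$ in $\Th^*$. And for any $\{\in,p\}$-formula $\theta$, applying \eqref{eq:round} to $\theta^I$ shows that $\Th$ proves the $I$-translation of $(\theta^I)^J\leftrightarrow\theta$; so $\Th^*$ proves that biconditional. Hence $\Th$ and $\Th^*$ are synonymous.
\end{proof}

\section{The independence of \SCU}\label{s:SCU}

I now return to the problem of \S\ref{s:problem}. I first show how \SCU{} can fail (\S\ref{s:fail}), then how it can hold (\S\ref{s:hold}), and then record the limits of these results (\S\ref{s:caveats}).

\subsection{A countable union of pairs}\label{s:fail}

The Klein four-group can act non-trivially on a pair in three ways, according to which of its three non-zero elements does nothing. The twist in Example \ref{ex:klein} cycles these three ways. So I will make the group act in one way on some pairs, whereupon it must act in a different way on their singletons.

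\begin{thm}[\NFC]\label{thm:fail}
For the wand system of Example \ref{ex:klein}, the following hold in the sense of $E$. The Axiom of Counting is true; and there is a countably infinite set, $q$, of disjoint two-element sets, such that $|\bigcup q|$ and $T|\bigcup q|$ are incomparable. In particular, \SCU{} is false.
\end{thm}
\begin{proof}
Let $G$ act on $\N\times\{0,1\}$ as follows: $g$ swaps $\tup{i,0}$ with $\tup{i,1}$ if $g(i)\in\{b,c\}$, and fixes both if $g(i)\in\{0,a\}$. This is a space, since $G_{i+1}$ fixes $\tup{i,0}$ and $\tup{i,1}$. Embed it in $V$. Let $Y$ be its image, and let $Y_i$ be the image of $\{i\}\times\{0,1\}$.

Each $Y_i$ is invariant, so $y_i=\widehat{Y_i}$ is bland. Since $i$ floats, the injection $i\mapsto y_i$ is a set. Let $Q$ be its range, and let $q=\widehat Q$. In the sense of $E$, then, $q$ is a set of disjoint two-element sets, and $\bigcup q=\widehat Y$.

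\emph{First: $q$ is countably infinite, in the sense of $E$.} The map $y_i\mapsto y_{i+1}$ is an invariant set, so it is represented, by Lemma \ref{lem:relations}. It injects $Q$ into $Q\setminus\{y_0\}$. Any $E$-extension is a set, so if it contains $y_0$ and is closed under this map, then it includes $Q$, by induction. Thus $q$ carries a model of the Dedekind--Peano axioms in the sense of $E$. And \NF{} proves that any such model is isomorphic to $\N$.

\emph{Second: $q$ is strongly Cantorian, in the sense of $E$.} This holds by Lemma \ref{lem:sizes}(3), since $Q$ is countable. Together with the first claim, it yields Counting in the sense of $E$.

\emph{Third: the two cardinals are incomparable.} By construction and Lemma \ref{lem:sizes}(2),
\begin{align*}
\ker Y&=\{g: g(i)\in\{0,a\}\text{ for all }i\},\\
\ker(s``Y)&=\{g:g(i)\in\{0,c\}\text{ for all }i\}.
\end{align*}
Fix any $H\in\F$, say with $G_n\subseteq H$. The function with value $c$ at $n$, and $0$ elsewhere, is in $H\cap\ker(s``Y)$ but not in $\ker Y$. The function with value $a$ at $n$, and $0$ elsewhere, is in $H\cap\ker Y$ but not in $\ker(s``Y)$. So by Lemma \ref{lem:sizes}(1), in the sense of $E$, neither of $\widehat Y$ and $\widehat{s``Y}$ injects into the other.

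Finally, \NF{} proves that every two-element set is strongly Cantorian. So $q$ is a counterexample to \SCU, in the sense of $E$.
\end{proof}

\noindent The same example shows that small maps need not compose. The projection $\bigcup q\to q$ is represented, since it is an invariant set. Its fibres are pairs, and the only fibre of the map from $q$ to a singleton is countable. But the only fibre of the composite is not Cantorian.

\subsection{A model of \SCU}\label{s:hold}

For the other direction, it suffices to make the strongly Cantorian sets very scarce.\footnote{The idea of using an automorphism which moves all non-standard numbers to obtain a model of \NF{} is K\"orner's \cite{Korner}. I include a short direct argument for the case I need.}

\begin{thm}\label{thm:hold}
If \NF{} has an $\omega$-model, then $\NF+\SCU$ is consistent.
\end{thm}
\begin{proof}
Let $M$ be an $\omega$-model. Let $M^*$ be its iterated ultrapower along $\mathbb Z$, by a non-principal ultrafilter on $\omega$ (see \cite[\S6.5]{CK}). So $M^*$ is an elementary extension of $M$, and it has non-standard numbers. Shifting $\mathbb Z$ induces an automorphism, $\sigma$. Each element of $M^*$ depends on only finitely many indices. So a fixed point of $\sigma$ can be expressed using either of two finite sets of indices, one entirely below the other, and therefore lies in $M$. In particular, $\sigma$ moves every non-standard number.

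Define $x\in'y$ iff $x\in\sigma(y)$, and let $M'$ be the resulting structure. By induction on a stratified formula $\phi$, with $x_i$ of type $t_i$,
\begin{equation}\label{eq:shift}
M'\models\phi(x_1,\ldots,x_n)\quad\text{iff}\quad M^*\models\phi(\sigma^{t_1}x_1,\ldots,\sigma^{t_n}x_n).
\end{equation}
It follows that $M'\models\NF$.

I claim that if $X$ is strongly Cantorian in $M'$, then it has only finitely many members, as counted externally. Suppose not. By overspill in $M^*$, the set $\sigma(X)$ has a subset $Y$ of non-standard finite size, $m$. In $M'$, the object $\sigma^{-1}(Y)$ is a subset of $X$, so it is Cantorian. Now, the singleton of $y$ in $M'$ is $\{\sigma^{-1}(y)\}$, as computed in $M^*$. So the set of singletons of members of $\sigma^{-1}(Y)$ in $M'$ is $\sigma^{-1}(Z)$, where $Z=\iota``\sigma^{-1}(Y)$ as computed in $M^*$. Equinumerosity is stratified, with both arguments of the same type. So by \eqref{eq:shift}, $Y$ and $Z$ are equinumerous in $M^*$. Since $M^*$ satisfies Counting, $m=T(\sigma^{-1}m)=\sigma^{-1}m$. This contradicts the fact that $\sigma$ moves $m$.

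Hence, in $M'$, the union of a strongly Cantorian set of strongly Cantorian sets is externally finite, and so is strongly Cantorian.
\end{proof}

\begin{proof}[\textbf{Proof of Independence Theorem}]
\NFC{} defines the wand system of Example \ref{ex:klein} without parameters, and proves it to be rigid. So the claim about synonymy follows from the Main Theorem and Theorem \ref{thm:fail}. By \cite{HW}, \NF{} has an $\omega$-model. Hence \NFC{} is consistent, and so is $\NFC+\lnot\SCU$. And $\NF+\SCU$ is consistent by Theorem \ref{thm:hold}.
\end{proof}

\subsection{Caveats}\label{s:caveats}

\emph{Caveat 1: the two halves treat Counting differently.} My model of $\lnot\SCU$ satisfies Counting, so Counting does not imply \SCU. My model of \SCU{} violates Counting. I have not shown here that $\NFC+\SCU$ is consistent.

\emph{Caveat 2: the synonymy uses a constant.} The constant $p$ packages the tapping relation, together with two auxiliary relations. It plays much the same role as the extra primitives in Button's wand/set theories. It is not needed for the independence of \SCU.

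\emph{Caveat 3: these are not wand/set theories in Button's official sense.} They have no stages, and the objects which stand in for wands need not be bland. My synonymy result is an analogue, rather than an application, of his theorem.

\section{Two further applications}\label{s:further}

Theorem \ref{thm:fail} gave us a cardinal which $T$ moves to an incomparable one. In fact, $T$ can imitate any automorphism of any countable partial order.\footnote{Compare the classical result that partial orders can be realized as orders of cardinals in Fraenkel--Mostowski models \cite[ch.~11]{Jech}. What is added here is control over $T$.}

\begin{thm}[\NFC]\label{thm:poset}
Let $P$ be a countable partial order, with an automorphism $\theta$. Then there are a wand system, and objects $X_u$ for $u\in P$, such that for all $u,v\in P$:
\[(|X_u|\leq|X_v|)^E\text{ iff }u\leq v,\qquad\text{and}\qquad(T|X_u|=|X_{\theta(u)}|)^E.\]
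\end{thm}
\begin{proof}
Let $G$ be the power set of $\N\times P$, under symmetric difference. Let $G_n$ comprise the $g\in G$ which contain no $\tup{i,v}$ with $i<n$, and let $\F$ comprise the subgroups which include some $G_n$. Put $\alpha(g)=\{\tup{i,v}:\tup{i,\theta(v)}\in g\}$. This is a wand system.

Let $g$ act on $\N\times P\times\{0,1\}$ by swapping $\tup{i,v,0}$ with $\tup{i,v,1}$ exactly when $\tup{i,v}\in g$. This is a space; identify it with its image in $V$. Let $Y_u=\{\tup{i,v,j}:v\leq u\}$, and let $X_u=\widehat{Y_u}$.

If $u\leq v$, then $Y_u\subseteq Y_v$. Otherwise, for every $n$, the element $\{\tup{n,u}\}$ of $G_n$ is in $\ker Y_v$ but not in $\ker Y_u$. So the first claim follows from Lemma \ref{lem:sizes}(1).

For the second, \eqref{eq:s} shows that $g$ swaps $s(\tup{i,v,0})$ with $s(\tup{i,v,1})$ exactly when $\tup{i,\theta(v)}\in g$. So the bijection $s``Y_u\to Y_{\theta(u)}$ given by $s(\tup{i,v,j})\mapsto\tup{i,\theta(v),j}$ commutes with the action. It is a set, since $Y_u$ is strongly Cantorian. Now use Lemmas \ref{lem:relations} and \ref{lem:sizes}(2).
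\end{proof}

\noindent For example, let $P$ be an antichain of concrete size $n\geq1$, and let $\theta$ cycle it. Then we find that \NF{} is consistent with the existence of a cardinal whose orbit under $T$ has exactly $n$ elements.

My last application needs neither Counting nor a twist. It extends Bowler and Forster's theorem \cite{BF} from a single involution to any finite group.

\begin{thm}
Let $G$ be a finite group. Every model of \NF{} has a permutation model in which $G$ acts faithfully by automorphisms which are sets of that model.
\end{thm}
\begin{proof}
Implement $G$ as a concrete finite set. Let $\F$ contain all its subgroups, and let $\alpha$ be the identity. Every set is now supported, so $h$ is a permutation of $V$, and $E$ is the associated permutation model. By clause (3) of the Main Theorem, each map $x\mapsto g\cdot x$ is an automorphism of $E$. Each is represented, by Lemma \ref{lem:relations}. Finally, $G$ is a space under left multiplication, and this space embeds in $V$; so the action is faithful.
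\end{proof}

\end{document}
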